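\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cN}{\mathcal N}

\title[Pluricanonical extension]{Pluricanonical Ohsawa--Takegoshi extension on weakly pseudoconvex K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an $L^{2/m}$ extension theorem, with optimal constant, for sections of a nef bundle $mK_X+L$ on an arbitrary weakly pseudoconvex K\"ahler manifold. The hypersurface need not be compact, no positive line bundle is required, and no extension is assumed to exist in advance. As an application, relative $m$-Bergman kernels vary plurisubharmonically in non-proper K\"ahler families of this type.
\end{abstract}

\maketitle

\section{Introduction}

The Ohsawa--Takegoshi theorem \cite{OT} holds with its optimal constant \cite{Blo,GZ}, and with singular weights, on weakly pseudoconvex K\"ahler manifolds \cite{Cao,ZZ}. The optimal estimate for pluricanonical sections in \cite[Cor.~3.2]{Cao} assumes that some extension already exists. For a smooth proper family, removing this assumption is Siu's conjecture on the invariance of plurigenera, which was proved recently \cite{LPWZ}. We study the question on arbitrary weakly pseudoconvex K\"ahler manifolds, where the fibres may be non-compact.

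A line bundle on a K\"ahler manifold $(X,\omega)$ is called \emph{nef} if, for every compact set and every $\varepsilon>0$, it has a smooth metric whose curvature is $\geq-\varepsilon\omega$ on that set. For a section $F=F_0\,(dz_1\wedge\dots\wedge dz_n)^{m}\otimes e$ of $mK_X+L$ and a metric $h$ on $L$, let $I_X(F)$ be the integral over $X$ of $|F_0|^{2/m}|e|_h^{2/m}$ times the Lebesgue measure of the coordinates $z$.

\begin{thm}\label{ext}
Let $(X,\omega)$ be a weakly pseudoconvex K\"ahler manifold. Let $t$ be a holomorphic function on $X$ with $|t|<1$ and $dt\neq0$ along $Z=t^{-1}(0)$. Let $m\geq1$, and let $(L,h)$ be a line bundle with a singular metric of semipositive curvature. Assume that
\begin{enumerate}
\item[(i)] $h^{1/m}$ is locally integrable on $X$, and its restriction is locally integrable on $Z$;
\item[(ii)] $mK_X+L$ is nef.
\end{enumerate}
Then for every $f\in H^0(Z,mK_Z+L)$ with $I_Z(f)<\infty$ there is $F\in H^0(X,mK_X+L)$ with
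$$F|_Z=f\wedge dt^{\otimes m}\qquad\text{and}\qquad I_X(F)\leq\pi\, I_Z(f).$$
\end{thm}

The product of $Z$ with the unit disc shows that the constant $\pi$ is optimal. By the argument of \cite[Cor.~3.7]{GZ}, the theorem has the following consequence.

\begin{thm}\label{berg}
Let $\mathrm{pr}:X\to\mathbb B\subset\mathbb C^k$ be a holomorphic submersion, not necessarily proper, from a connected weakly pseudoconvex K\"ahler manifold to a ball. Let $L$ carry a continuous semipositive metric, and assume that $mK_X+L$ is nef. Then the local weights of the fibrewise $m$-Bergman metric on $mK_{X/\mathbb B}+L$ are psh or identically $-\infty$. No fibre has to be discarded.
\end{thm}

Both results come from the construction of a metric. Put $M=mK_X+L$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and write $h=h_0e^{-m\varphi}$ with $h_0$ smooth. Let $\kappa$ and $\theta_L$ be the Chern forms of $(K_X,\omega)$ and $(L,h_0)$, and set $\theta=\kappa+\theta_L/m$. Thus $\theta_L/m+dd^c\varphi\geq0$. We regard $f$ as a section of $M|_Z$. Pointwise norms are taken with respect to the smooth metrics.

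\begin{thm}\label{main}
Under the hypotheses of Theorem \ref{ext}, let $\Omega'\Subset X$ be a connected open set with $f\not\equiv0$ on $Z\cap\Omega'$. Then there is a quasi-psh function $\Phi$ on $\Omega'$ with
$$\theta+dd^c\Phi\geq0,\qquad \Phi\geq\tfrac1m\log|f|^2\quad\text{almost everywhere on }Z\cap\Omega'.$$
\end{thm}

We now discuss earlier work. When there is a positive line bundle, such metrics are produced by Siu's induction \cite{Siu,Pau}; see also \cite{DHP}. For smooth proper K\"ahler families with nef canonical bundle, pluricanonical extension is due to Deng--Ning--Wang--Zhou \cite{DNWZ} and Chen--Rao--Wang \cite{CRW}, and was also announced by P\u aun. Li--P\u aun--Wang--Zhou \cite{LPWZ} removed nefness, using families of Monge--Amp\`ere equations and the K\"ahler minimal model program. Logarithmic and twisted versions are in \cite{HL,Tw}. All these K\"ahler results concern compact fibres. On weakly pseudoconvex K\"ahler manifolds the case $m=1$ is known, and we shall use it.

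\begin{thm}[{\cite[Thm 1.3]{Cao}, \cite{ZZ}}]\label{L2}
Let $X,t,Z$ be as in Theorem \ref{ext}, and let $L'$ carry a singular semipositive metric. Every $f\in H^0(Z,K_Z+L')$ with $\int_Z|f|^2<\infty$ has an extension $F\in H^0(X,K_X+L')$ with $\int_X|F|^2\leq\pi\int_Z|f|^2$.
\end{thm}

Here $f$ is understood to vanish on the components of $Z$ where the metric is identically infinite. The analytic approximations assumed in \cite{Cao} exist on relatively compact sublevel sets \cite{Dem92}, and Montel's theorem then gives the statement on $X$.

Our proof runs Siu's induction with a smooth line bundle whose curvature is close to a large multiple of $\omega$. Such bundles have been used for transcendental Morse inequalities \cite{Lae,LMMQ}. Their sections are only almost holomorphic, so the logarithm of a norm is not psh and cannot serve as the next weight. We repair this by dominating the errors \emph{pointwise} by a global weight of small integral. This uses local extension from the diagonal and the gluing procedure of \cite{Dem92}. The constants that depend on the nef metrics are then either multiplied by the small errors or spread over many steps of the induction, so they disappear from the final estimate.

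\begin{remark}
We have not been able to remove hypothesis (ii). It is used only in Lemma \ref{mix}. In particular Theorem \ref{ext} does not contain the theorem of \cite{LPWZ}, and the case of a non-nef bundle on a general weakly pseudoconvex K\"ahler manifold is not settled here.
\end{remark}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\dim X$, let $\varrho$ be a smooth psh exhaustion, and put $\Omega_c=\{\varrho<c\}$. Fix $c$ with $\Omega'\subset\Omega_{c-2}$, and write $\Omega=\Omega_c$. The constants $C,C_0,C_1,\dots$ depend only on these data and on the cover chosen in Step 1. They do not depend on $x$, $R$, $A$, $\eta$ or any weight introduced below.

\medskip
\textbf{Step 1: Set-up.}
The function $\lambda=\max\{0,-\log(c-\varrho)\}$ is psh on $\Omega$ and vanishes on $\Omega_{c-1}$. Let $\mu$ be the probability measure on $\Omega$ proportional to $e^{-\varphi}dV$, and let $T_r=\Omega\cap\{|t|<r\}$. For some small $r_*<1/e$ we have
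\begin{equation}\label{tube}
\mu(T_r)\leq Cr^2\qquad(0<r\leq r_*).
\end{equation}
Indeed, in coordinates $(z',t)$ we may assume that $\varphi$ is psh. By upper semicontinuity and the mean value inequality, $\varphi(z',rw)\to\varphi(z',0)$ in $L^1_{\rm loc}$ as $r\to0$. By (i), the openness theorem \cite{Ber} and \cite[Thm 0.2]{DK}, the functions $e^{-\varphi(z',rw)}$ converge in $L^1_{\rm loc}$. This gives \eqref{tube}.

Choose finitely many concentric coordinate balls $V_i\Subset V_i'\Subset V_i''\Subset U_i$, relatively compact in their charts, such that:
\begin{itemize}
\item the $V_i$ cover $\overline\Omega$;
\item $V_j''\subset U_i$ whenever $V_i''\cap V_j''\neq\emptyset$;
\item if $\overline{V_i''}$ meets $Z$, then $t$ is one of the coordinates, and $f$ extends to a holomorphic section $f_i$ of $M$ near $\overline{V_i''}$.
\end{itemize}
We shrink $r_*$ so that $T_{r_*}$ meets only balls $V_i''$ of the last kind. After scaling $f$ we may assume $|f_i|\leq1$. Fix smooth functions $-1\leq\vartheta_i\leq0$, equal to $0$ on $V_i$ and to $-1$ near $\partial V_i'$.

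We shall use the usual gluing. Let $v_i$ be functions on $V_i''\cap\Omega$ with $\Theta+dd^cv_i\geq0$ for a smooth form $\Theta$, and suppose that $v_j\leq v_i+b$ on $V_j'\cap V_i\cap\Omega$. Then
\begin{equation}\label{glue}
v(z)=\max\{v_i(z)+2b\,\vartheta_i(z):z\in V_i'\}
\end{equation}
satisfies $\Theta+dd^cv\geq-Cb\,\omega$ on $\Omega$, and $v\geq v_i$ on $V_i\cap\Omega$.

Finally fix $R\geq2$, a point $x\in Z\cap\Omega$ with $f(x)\neq0$ and $\varphi(x)>-\infty$, and an index $i_0$ with $x\in V_{i_0}$. By (ii) there is a smooth function $\psi\leq0$ near $\overline\Omega$ with
\begin{equation}\label{nef}
\theta+dd^c\psi\geq-\omega/(2R).
\end{equation}

\medskip
\textbf{Step 2: Almost holomorphic bundles.}
Let $W\Subset X$ be a smoothly bounded neighbourhood of $\bigcup\overline U_i$. Represent a basis of the integral lattice of $H^2(W,\mathbb R)$ by closed real forms that vanish on $U_{i_0}$. By Dirichlet's theorem, for every $\eta>0$ there are arbitrarily large integers $A$ such that $A\omega+\gamma$ is integral, where $\gamma$ is a combination of these forms with coefficients at most $\eta$ in modulus. Let $\mathcal A$ be a smooth Hermitian line bundle on $W$ with a unitary connection of Chern form $A\omega+\gamma$. Put
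$$\Theta_q=q\theta+A\omega,\qquad E_q=M^{q/m}\otimes\mathcal A\quad(m\mid q),$$
and let $D$ be the connection of $E_q$.

On $U_i$ write $\gamma=db_i$, with $b_i$ real, $|b_i|\leq C\eta$ and $b_{i_0}=0$. The unitary connection $D_i=D+2\pi\sqrt{-1}\,b_i$ has Chern form $\Theta_q$, so it defines a holomorphic structure on $E_q|_{U_i}$. A $D_i$-holomorphic section $S_i$ satisfies $\Theta_q+dd^c\log|S_i|^2\geq0$.

Let $w$ be quasi-psh on $\Omega$ with $\Theta_q+dd^cw\geq-C\omega$, and write $\|\cdot\|_w^2=\int|\cdot|^2e^{-w}dV$. Given a section $S$ of $E_q$ on $\Omega$, H\"ormander's theorem on the pseudoconvex set $U_i\cap\Omega$ gives $D_i$-holomorphic sections $S_i$ with
\begin{equation}\label{pieces}
\|S_i-S\|_w\leq C\|D_i''S\|_w\leq C\big(\|D''S\|_w+\eta\|S\|_w\big).
\end{equation}
We call them the \emph{local pieces} of $S$. If $V_j''\subset U_i\cap U_{i'}$, then $b_i-b_{i'}=dg$ on $V_j''$, with $g$ real and $|g|\leq C\eta$. The section $S_i-e^{-2\pi\sqrt{-1}g}S_{i'}$ is $D_i$-holomorphic on $V_j''\cap\Omega$, and its norm is also bounded by the right side of \eqref{pieces}. We call these finitely many sections the \emph{discrepancies} of $S$. For given $i,i'$, the corresponding balls $V_j$ cover $V_i''\cap V_{i'}''\cap\Omega$.

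\medskip
\textbf{Step 3: The induction.}
A quasi-psh function $u$ on $\Omega$ has \emph{level $q$ and defect $s$} if $\Theta_q+dd^cu\geq-s\omega$. When $s=0$ we call it a \emph{weight of level $q$}. For $d>0$ and $a\geq0$ put
$$\cN_{d,a}(u)=d\log\int_\Omega e^{(u-a\lambda)/d}\,d\mu .$$
This is non-increasing in $d$ and in $a$, commutes with adding constants to $u$, and is homogeneous of degree one in $(d,a,u)$. By H\"older's inequality it is subadditive in $(d,a,u)$. In particular
\begin{equation}\label{holder}
\cN_{d,a}(v)\leq\cN_{d-1,a}(u)+\log\int_\Omega e^{v-u}d\mu .
\end{equation}

\emph{Claim.} There are $\Lambda>0$ and a positive multiple $p$ of $m$, depending on $x$ and $R$, such that the following holds when $\eta$ is small and $A$ is large. Let $k\geq0$ be a multiple of $m$ with $k+p\leq RA$. Let $u$ be a weight of level $k$ with $\cN_{k+A,\Lambda k}(u)\leq0$ and $u(x)>-\infty$. Then there is a weight $u^+$ of level $k+p$ with
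$$\cN_{k+p+A,\Lambda(k+p)}(u^+)\leq0,\qquad u^+(x)\geq u(x)+p\big(\tfrac1m\log|f(x)|^2-C_0\big).$$

The essential point is that $C_0$ is independent of $x$ and $R$. The claim is proved in Lemma \ref{block} below.

\medskip
\textbf{Step 4: Conclusion.}
Start from $u=0$ at level $0$, and apply the claim until the level $k$ lies in $[RA/2,RA]$. For the resulting weight $u$ we have $dd^c\big(u/(k+A)\big)\geq-C\omega$ and $\int_{\Omega_{c-1}}e^{u/(k+A)}d\mu\leq1$. Since $dV\leq C\,d\mu$, the mean value inequality gives $u\leq C(k+A)$ on $\Omega'$. Thus $\Phi_{x,R}=u/k$ satisfies
$$\theta+dd^c\Phi_{x,R}\geq-\tfrac2R\omega,\qquad \Phi_{x,R}\leq C\ \text{on }\Omega',\qquad \Phi_{x,R}(x)\geq\tfrac1m\log|f(x)|^2-C_0 .$$
For $x\in\Omega'$, let $\Phi_x$ be the decreasing limit of $(\sup_{R\geq j}\Phi_{x,R})^*$ on $\Omega'$. It has the last two properties, and $\theta+dd^c\Phi_x\geq0$. Almost every point of $Z$ has $\varphi(x)>-\infty$, so $\Phi=(\sup_x\Phi_x)^*+C_0$ is the required function.
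\end{proof}

The proof of the claim needs two lemmas. The first removes a defect, at a cost proportional to its size. Put $\beta=4n(R+1)$.

\begin{lemma}\label{mix}
For every $\Lambda>0$ there is a constant $B$, depending on $\Lambda$, $R$ and $\psi$ but not on $A$, with the following property. Let $0\leq q\leq RA$, $d=q+A$, $0\leq a\leq\Lambda RA$ and $0\leq s'\leq s\leq A/4$. Let $v$ have level $q$ and defect $s'$, with $\cN_{d,a}(v)\leq0$. Put
$$H=q\psi+(a+2nd)\lambda,\qquad\delta=2s/A,\qquad v^{[s]}=(1-\delta)v+\delta H .$$
Then
$$\Theta_q+dd^cv^{[s]}\geq(s-s')\omega,\qquad v^{[s]}\geq v-2sB,\qquad\cN_{d,a+\beta s}(v^{[s]})\leq0 .$$
If $s\geq1$, the last inequality holds with $d-1$ in place of $d$.
\end{lemma}

\begin{proof}
By \eqref{nef} we have $\Theta_q+dd^cH\geq\frac A2\omega$, which gives the first inequality.

A ball of radius $C^{-1}e^{-\lambda(z)}$ about $z$ lies in $\Omega$, and on it $\lambda\leq\lambda(z)+\log2$. Since $dd^c(v/d)\geq-C\omega$, the mean value inequality for $e^{v/d}$ gives
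$$v\leq a(\lambda+\log2)+d(2n\lambda+C)\leq H+BA .$$
This proves the second inequality.

Finally $2nd\delta\leq\beta s$ and $\psi\leq0$, so $v^{[s]}-(a+\beta s)\lambda\leq(1-\delta)(v-a\lambda)$. By Jensen's inequality, $\cN_{d',a+\beta s}(v^{[s]})\leq0$ for every $d'\geq(1-\delta)d$. It remains to note that $\delta d\geq2s$.
\end{proof}

The second lemma dominates local holomorphic sections by one global function of bounded defect. Fix $C_*$ such that $\pm\theta\leq C_*\omega$ and $\pm\theta_L\leq C_*\omega$ on $W$.

\begin{lemma}\label{dom}
Let $m\mid q$, and let $\chi$ have level $q$ and defect $C_*$. Consider finitely many sections $e_\alpha$ of $E_q$. Assume that $e_\alpha$ is defined on $V''_{j_\alpha}\cap T_{r_\alpha}$, where $r_\alpha\leq r_*$ or $r_\alpha=2$, and is $D_i$-holomorphic for some $i$ with $V''_{j_\alpha}\subset U_i$. Assume also that
$$\sum_\alpha r_\alpha^{-2}\int|e_\alpha|^2e^{-\chi}d\mu\leq1 .$$
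Then there is a function $G\geq\chi$ on $\Omega$, of level $q$ and defect $C_1$, such that
$$\int_\Omega e^{G-\chi}d\mu\leq C,\qquad G\geq\log|e_\alpha|^2\ \text{ on }V_{j_\alpha}\cap T_{r_\alpha/2}.$$
\end{lemma}

Note that $T_2=T_1=\Omega$, so $r_\alpha=2$ imposes no condition on $t$.

\begin{proof}
Let $p_j$ be a potential of $\Theta_q$ on $U_j$. By a \emph{sum of squares} on an open subset of $U_j$ we mean a function $\sum_\nu|g_\nu|^2e^{-p_j}$ with $g_\nu$ holomorphic. On subsets of a ball $V_l''$, this notion does not depend on the potential chosen on that ball. Each $|e_\alpha|^2$ is a sum of squares.

We first show that every sum of squares $w$ on $V_j''\cap T_r$ gives a sum of squares $\widetilde w$ on $U_j\cap\Omega$ with
\begin{equation}\label{spread}
\widetilde w\geq w\ \text{ on }V_j'\cap T_{r/2},\qquad \int\widetilde w\,e^{-\chi}d\mu\leq Cr^{-2}\int w\,e^{-\chi}d\mu .
\end{equation}
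It suffices to treat $w=|g|^2e^{-p_j}$. View $g$ as a function on the diagonal of the bounded pseudoconvex set
$$(U_j\cap\Omega)\times(V_j''\cap\{|t|<r\})\subset\mathbb C^n_z\times\mathbb C^n_\zeta .$$
The function $(\chi+\varphi+p_j)(z)$ is psh up to a fixed bounded term. The theorem of \cite{OT} therefore extends $g$ to $\widetilde g(z,\zeta)$, with a uniform $L^2$ bound for this weight. Put
$$\widetilde w(z)=Cr^{-2}e^{-p_j(z)}\int|\widetilde g(z,\zeta)|^2dV(\zeta).$$
Expanding in an orthonormal basis in $\zeta$ shows that this is a sum of squares. The mean value inequality in $\zeta$, on a polydisc centred at $z$ of volume at least $r^2/C$, gives $\widetilde w\geq w$ on $V_j'\cap T_{r/2}$. This proves \eqref{spread}.

On $V_l''\cap\Omega$ define
$$w_l^0=\sum_{j_\alpha=l}\widetilde{|e_\alpha|^2},\qquad w_l^{\nu+1}=\sum_{V_j''\cap V_l''\neq\emptyset}\widetilde{w_j^\nu},$$
using $r=2$ in the second formula. The total integral against $e^{-\chi}d\mu$ grows by at most a factor $C_2\geq1$ at each stage. Hence the functions $w_l=\sum_\nu(2C_2)^{-\nu}w_l^\nu$ are sums of squares of total integral at most $C$. They satisfy $w_j\leq2C_2w_l$ on $V_j'\cap V_l''\cap\Omega$. Glue the functions $\log w_l$ by \eqref{glue}, and take the maximum with $\chi$.
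\end{proof}

\begin{lemma}\label{block}
The claim in the proof of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Let $\zeta_0\geq0$ be a cut-off function equal to $1$ near $x$ and supported in $V_{i_0}\cap\Omega\cap\{|z-x|<1\}$. Choose $s_*\geq C_1+C_*+1$ so large that the current
$$s_*\omega+dd^c\big(\varphi+n\zeta_0\log|z-x|^2\big)$$
is positive and dominates $\kappa+\frac i{2\pi}\partial\zeta_0\wedge\bar\partial\zeta_0$. Put $\Lambda=3\beta s_*$, and take $B$ from Lemma \ref{mix}. Constants written $C_x$ may depend on $x$.

\medskip
\emph{Step 1: An almost holomorphic section that is large at $x$.}

Put $u'=u^{[s_*]}$. By the Ohsawa--Takegoshi theorem for a point, there is a $D$-holomorphic section $P_0$ of $E_k$ on $V_{i_0}\cap\Omega$ with
$$|P_0(x)|^2=e^{u'(x)},\qquad\int|P_0|^2e^{-u'}d\mu\leq C_x .$$
Apply Lemma \ref{dbar} of the appendix to $P=\zeta_0P_0$, with $\tau_1=\tau_2=1$, $\nu=\partial\zeta_0$ and $w=u'+\varphi+n\zeta_0\log|z-x|^2$. Here $(D'')^2P=0$, because $\gamma=0$ on $U_{i_0}$. We obtain a section $\sigma$ of $E_k$ with
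$$\|\sigma-P\|_w^2\leq C_x,\qquad\|D''\sigma\|_w^2\leq C_x\eta .$$
Take local pieces $\sigma_i$ of $\sigma$. For $i=i_0$, where $D_{i_0}=D$, use the weight $w$. For the other indices use $u'+\varphi$. The pole of $w$ forces $\sigma_{i_0}(x)=P_0(x)$. With respect to $e^{-u'}d\mu$, the $\sigma_i$ have squared norm at most $C_x$, and the discrepancies have squared norm at most $C_x\eta$.

Apply Lemma \ref{dom}, after scaling, to the $\sigma_i$ on all the balls $V_j''\subset U_i$ and to the discrepancies divided by $\sqrt\eta$. We get a function $G$ of level $k$ and defect $C_1$, with $\int e^{G-u'}d\mu\leq C_x$, such that
$$|\sigma_i|^2\leq e^G\ \text{ on }V_i''\cap\Omega,\qquad|\sigma_i-\sigma_{i'}|^2\leq\eta e^G\ \text{ on }V_i''\cap V_{i'}''\cap\Omega .$$
By \eqref{holder} and the last assertion of Lemma \ref{mix}, $\cN_{k+A,\Lambda k+\beta s_*}(G)\leq\log C_x$. Remove the defect of $G-\log C_x$ by Lemma \ref{mix}, and multiply the $\sigma_i$ by a common constant. With $a_1=\Lambda k+2\beta s_*$, we obtain a weight $\widetilde u$ of level $k$ such that
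\begin{equation}\label{seed}
\begin{gathered}
\cN_{k+A,a_1}(\widetilde u)\leq0,\qquad\log|\sigma_{i_0}(x)|^2\geq u(x)-B_1,\\
|\sigma_i|^2\leq e^{\widetilde u},\qquad|\sigma_i-\sigma_{i'}|^2\leq\eta e^{\widetilde u}.
\end{gathered}
\end{equation}
Here $B_1=\log C_x+4s_*B$, and the last two bounds hold on the same sets as before.

\medskip
\emph{Step 2: Choice of the parameters.}

We choose them in the following order.
\begin{itemize}
\item $p\geq\max(B_1,2)$ is a multiple of $m$, and $N$ is an integer with $2s_*B(1-1/p)^N\leq1$.
\item $B_2>0$ satisfies $2C_1(R+1)e^{-B_2}\leq1$.
\item $\varepsilon\in(0,1)$ is small in terms of $R$, $B$ and $B_2$, as specified in Step 4.
\item $r_0\leq r_*$ satisfies $p^2\varepsilon^{-N/2}r_0^2\leq\varepsilon$.
\item $r_1,\dots,r_N>0$ satisfy $\log(r_j/4r_{j+1})\geq\varepsilon^{-1}\log^2(1/r_j)$.
\item $\eta$ is small and $A$ is large in terms of all the above.
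\end{itemize}
None of these choices depends on $k$ or $u$. Put $q=k+p$, $d=q+A$ and $a_2=a_1+p\beta s_*$. Then $a_2\leq\Lambda q$.

The sections $F_i=f_i^{p/m}\sigma_i$ of $E_q$ are $D_i$-holomorphic on $V_i''\cap T_{r_0}$. Let $F$ be the smooth section on $T_{r_0}$ obtained from them by a partition of unity subordinate to $(V_i)$. Since $|f_i|\leq1$ and $|f_i-f_{i'}|\leq C|t|$, \eqref{seed} gives
\begin{equation}\label{F}
|F_i|^2\leq e^{\widetilde u},\qquad|F-F_i|^2+|D''F|^2\leq Cp^2(|t|^2+\eta)e^{\widetilde u}\quad\text{on }V_i''\cap T_{r_0}.
\end{equation}
We shall construct weights $\Psi_0,\dots,\Psi_N$ of level $q$ such that
\begin{enumerate}
\item[(a)] $\Psi_j\geq\log|F_i|^2$ on $V_i\cap T_{r_j}$ for every $i$;
\item[(b)] $e^{\Psi_j}\geq\varepsilon^{j/2}e^{\widetilde u}$ on $\Omega$;
\item[(c)] $\cN_{d,a_2}(\Psi_j)\leq n_j$, where $n_0=2ps_*B$ and $n_{j+1}=(1-1/p)n_j+C_3$.
\end{enumerate}
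This proves the claim. Indeed $n_N\leq p(C_3+1)$, and (a) and \eqref{seed} give
$$\Psi_N(x)\geq\tfrac pm\log|f(x)|^2+u(x)-p .$$
So we can take $u^+=\Psi_N-p(C_3+1)$ and $C_0=C_3+2$.

At level $q$ the function $\widetilde u$ has defect $ps_*$. By Lemma \ref{mix}, $\Psi_0=\widetilde u^{[ps_*]}+2ps_*B$ satisfies (a)--(c).

\medskip
\emph{Step 3: Extension from a tube.}

Suppose that $\Psi_j$ is given, with $j<N$. Write $r=r_j$ and $r'=2r_{j+1}$. The function
$$\chi=(1-\tfrac1p)\Psi_j+\tfrac1p\widetilde u$$
is a weight of level $q-1$. With $a_3=a_2-\beta s_*$, subadditivity gives
\begin{equation}\label{chi}
\cN_{d-1,a_3}(\chi)\leq(1-1/p)n_j .
\end{equation}
By (a), (b) and \eqref{F}, we have $|F|^2\leq e^\chi$ on $T_r$ and $e^{\widetilde u}\leq\varepsilon^{-N/2}e^\chi$ on $\Omega$. Put
\begin{gather*}
w=\chi+\varphi+\log(|t|^2+r'^2),\qquad y=2-\log(|t|^2+r^2)\geq1,\\
\tau_1=y+\log y,\qquad\tau_2=(1+y)^2,\qquad\nu=\frac{r\,dt}{|t|^2+r^2}.
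\end{gather*}
The $(1,1)$-curvature of $E_q\otimes K_X^{-1}$ with the weight $w$ is at least $-C\eta\omega$. A direct computation gives
$$-i\partial\bar\partial\tau_1-\tau_2^{-1}i\partial\tau_1\wedge\bar\partial\tau_1=(1+1/y)\,i\nu\wedge\bar\nu,\qquad\tau_1+\tau_2\leq6y^2 .$$
Let $\zeta$ be a fixed cut-off function equal to $1$ on $[0,1/4]$ and supported in $[0,1)$. Put $P=\zeta(|t|^2/r^2)F$. Then $D''P=\bar\nu\wedge Q+\zeta D''F$, where $|Q|\leq C|F|$ and $Q$ is supported in $\{r/2\leq|t|\leq r\}$. For $\eta\leq r'^2$, \eqref{tube} and \eqref{F} give
$$\|Q\|_w^2\leq C,\qquad\|\zeta D''F\|_w^2\leq Cp^2\varepsilon^{-N/2}r^2\leq C\varepsilon,\qquad\|P\|_w\leq Cr/r' .$$
For small $\eta$, Lemma \ref{dbar} therefore yields a section $S=P+v$ on $\Omega$ with
\begin{equation}\label{S}
\|v/y\|_w^2\leq C,\qquad\|D''S\|_w^2\leq C\varepsilon .
\end{equation}
Since $(|t|^2+r'^2)y^2\leq C$, we have $\int|S|^2e^{-\chi}d\mu\leq C$. Fubini's theorem gives
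$$\int_{r'}^{r/2}\Big(\rho^{-2}\int_{T_\rho}|v|^2e^{-\chi}d\mu\Big)\frac{d\rho}\rho\leq C\|v\|_w^2\leq C\log^2(1/r).$$
By the choice of $r_{j+1}$, there is $\rho\in[r',r/2]$ with
$$\int_{T_\rho}|S-F|^2e^{-\chi}d\mu\leq C\varepsilon\rho^2 .$$

Let $S_i$ be local pieces of $S$ for the weight $w$. For small $\eta$, \eqref{pieces} and \eqref{S} give $\|S_i-S\|_w^2\leq C\varepsilon$. Using \eqref{F} and \eqref{tube} once more, we obtain
\begin{equation}\label{three}
\begin{gathered}
\int_{U_i\cap\Omega}|S_i|^2e^{-\chi}d\mu\leq C,\qquad\int|e|^2e^{-\chi}d\mu\leq C\varepsilon\ \text{ for each discrepancy }e,\\
\int_{V_i''\cap T_\rho}|S_i-F_i|^2e^{-\chi}d\mu\leq C\varepsilon\rho^2 .
\end{gathered}
\end{equation}

\medskip
\emph{Step 4: From the extension to a weight.}

Apply Lemma \ref{dom} to the discrepancies and to the sections $S_i-F_i$ on $V_i''\cap T_\rho$, all divided by $\sqrt{C\varepsilon}$. Then add $\log(C\sqrt\varepsilon)$ to the result. We get a function $G$ of level $q$ and defect $C_1$ with
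\begin{equation}\label{G}
\int e^{G-\chi}d\mu\leq C\sqrt\varepsilon,\qquad e^G\geq\sqrt\varepsilon\,e^\chi,
\end{equation}
and
\begin{equation}\label{pointwise}
\begin{aligned}
\big||S_i|-|S_{i'}|\big|^2&\leq\sqrt\varepsilon\,e^G&&\text{on }V_i''\cap V_{i'}''\cap\Omega,\\
|S_i-F_i|^2&\leq e^G&&\text{on }V_i\cap T_{r_{j+1}}.
\end{aligned}
\end{equation}

The rest of this step is unchanged if we add one constant to all the functions and rescale the sections accordingly. We may therefore assume $\cN_{d-1,a_3}(\chi)\leq0$, and restore the constant of \eqref{chi} at the end. For small $\varepsilon$, \eqref{holder} gives $\cN_{d,a_3}(G)\leq0$. By Lemma \ref{mix},
$$G'=G^{[C_1]}+2C_1B=(1-\delta)G+\delta H+2C_1B,\qquad\delta=2C_1/A,$$
is a weight of level $q$, and $G'\geq G$.

The constant $B$ is not uniform in $R$. We now show that it is absorbed by the smallness in \eqref{G}. Put
$$\chi^+=\max\{\chi,\ (1-\delta)\chi+\delta(H-B_2d)\},\qquad a_4=a_3+\beta C_1 .$$
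If $\xi=(\chi-a_3\lambda)/(d-1)$, then
$$\exp\frac{\chi^+-a_4\lambda}{d-1}\leq\max\{e^\xi,e^{(1-\delta)\xi-\delta B_2}\}\leq e^\xi+\delta e^{-B_2}.$$
Hence $\cN_{d-1,a_4}(\chi^+)\leq d\delta e^{-B_2}\leq1$. On the other hand $\delta\leq1/2$, so Jensen's inequality and \eqref{G} give
$$\int e^{G'-\chi^+}d\mu\leq e^{2C_1B+2C_1B_2(R+1)}\,(C\sqrt\varepsilon)^{1/2}.$$
We take $\varepsilon$ so small that the right side is at most $1$.

The functions $v_i=\log(|S_i|^2+e^{G'})$ satisfy $\Theta_q+dd^cv_i\geq0$. By \eqref{pointwise} they differ by at most $2\varepsilon^{1/4}$ on $V_i''\cap V_{i'}''\cap\Omega$. Gluing them by \eqref{glue} gives a function $\Psi$ of level $q$ and defect $s=C\varepsilon^{1/4}$. By \eqref{three} we have $\int e^{\Psi-\chi^+}d\mu\leq C$, so \eqref{holder} gives
$$\cN_{d,a_4}(\Psi)\leq C .$$
Our last requirement on $\varepsilon$ is that $s\leq1$ and $2sB\leq1$. Lemma \ref{mix} then gives a weight $\Psi'\geq\Psi$ of level $q$ with $\cN_{d,a_2}(\Psi')\leq C+1$, because $a_4+\beta\leq a_2$.

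Set $\Psi_{j+1}=\Psi'+\log2$. On $V_i\cap T_{r_{j+1}}$ we have
$$|F_i|^2\leq2|S_i|^2+2e^G\leq e^{\Psi_{j+1}},$$
which is (a). Property (b) follows from $e^{\Psi_{j+1}}\geq e^G\geq\sqrt\varepsilon\,e^\chi$. After restoring the constant of \eqref{chi} we get (c), with a constant $C_3$ independent of $x$ and $R$.
\end{proof}

\section{Applications}

\subsection{Optimal extension of pluricanonical sections}

\begin{proof}[Proof of Theorem \ref{ext}]
Fix $c$. We work on one connected component of a sublevel set at a time, and take $F=0$ on the components where $f$ vanishes identically.

On $\Omega_{c+1}$, Theorem \ref{main} gives a function $\Phi$, and $(m-1)\Phi+\varphi$ defines a semipositive metric on $(m-1)K_X+L$. Almost everywhere on $Z$ we have
$$|f|^2e^{-(m-1)\Phi-\varphi}\leq|f|^{2/m}e^{-\varphi}.$$
Theorem \ref{L2} therefore extends $f$ to a section $F_0$ on $\Omega_{c+1}$. By (i), $I_{\Omega_c}(F_0)<\infty$.

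We improve the estimate by the iteration of Berndtsson--P\u aun \cite{BP}, as in \cite[Cor.~3.2]{Cao}. Given an extension $F_j$ on $\Omega_c$, apply Theorem \ref{L2} with the weight $(1-\frac1m)\log|F_j|^2+\varphi$. By H\"older's inequality, the new extension satisfies
$$I_{\Omega_c}(F_{j+1})\leq\big(\pi I_Z(f)\big)^{1/m}I_{\Omega_c}(F_j)^{1-1/m}.$$
A bound on $I_{\Omega_c}$ gives locally uniform bounds. By Montel's theorem and Fatou's lemma, some extension on $\Omega_c$ satisfies $I_{\Omega_c}\leq\pi I_Z(f)$. Letting $c\to\infty$ and applying the same two results finishes the proof.
\end{proof}

For a smooth proper family with $K_X$ nef, this reproves the invariance of plurigenera without Monge--Amp\`ere equations or minimal models. Nefness is preserved by pull-back. The theorem therefore also applies to every weakly pseudoconvex covering of the total space of such a family.

\subsection{Positivity of the relative $m$-Bergman metric}

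In a local frame of $mK_{X/\mathbb B}+L$, the $m$-Bergman metric has weight $\log\mathcal K$, where
$$\mathcal K(z)=\sup\{|f_0(z)|^2:\ f\in H^0(X_{\mathrm{pr}(z)},mK_{X/\mathbb B}+L),\ I_{X_{\mathrm{pr}(z)}}(f)\leq1\},$$
and $f_0$ is the coefficient of $f$ in the frame.

\begin{proof}[Proof of Theorem \ref{berg}]
Use local product coordinates for $\mathrm{pr}$. Let $b_j\to b$ in $\mathbb B$, and take sections on the fibres $X_{b_j}$ with $I\leq1$. By Montel's theorem and Fatou's lemma, a subsequence converges to a section on $X_b$ with $I\leq1$. Hence $\mathcal K$ is upper semicontinuous and the supremum is attained. Along each fibre, $\log\mathcal K$ is an upper semicontinuous supremum of psh functions, so it satisfies the mean value inequality there.

Now let $t\mapsto z(t)$ be a small affine disc that is not contained in a fibre, with $\mathcal K(z(0))>0$. It is a graph over a disc $\Delta\Subset\mathbb B$, which we parametrize by $|t|<1$. The manifold $\mathrm{pr}^{-1}(\Delta)$ satisfies the hypotheses of Theorem \ref{ext}. Extend a section that is extremal at $z(0)$ to a section $F$. Then the mean of $I_{X_t}(F|_{X_t})$ over $\Delta$ is at most $1$. For almost every $t$,
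$$\log\mathcal K(z(t))\geq\log|F_0(z(t))|^2-m\log I_{X_t}(F|_{X_t}).$$
Take means over $\Delta$. The first term on the right has mean at least $\log\mathcal K(z(0))$, by subharmonicity. The second has non-negative mean, by concavity of the logarithm. Thus $\log\mathcal K$ satisfies the mean value inequality on every small disc.
\end{proof}

\section{Appendix}

We prove the $L^2$ estimate used in Section 2. It is the twisted estimate with an error term (compare \cite[\S12]{Dem12} and the appendix of \cite{Cao}), for a connection whose $(0,1)$-part need not square to zero. In Section 2 it is applied to $\mathcal E=E_q\otimes K_X^{-1}$, with $C\eta$ in place of $\eta$.

\begin{lemma}\label{dbar}
Let $(\Omega,\omega)$ be a weakly pseudoconvex K\"ahler $n$-fold. Let $\mathcal E$ be a smooth Hermitian line bundle with a unitary connection $D$, such that $(D'')^2=\xi\wedge\cdot$ with $|\xi|\leq\eta$. Let $\Theta$ be the $(1,1)$-part of $iD^2$. Let $w$ be quasi-psh, let $\nu$ be a bounded smooth $(1,0)$-form, and let $\tau_1\geq1$ and $\tau_2>0$ be smooth functions with $\tau_1+\tau_2\leq Y^2$. Assume that
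$$\tau_1(\Theta+i\partial\bar\partial w)-i\partial\bar\partial\tau_1-\tau_2^{-1}i\partial\tau_1\wedge\bar\partial\tau_1\geq i\nu\wedge\bar\nu-\eta Y^2\omega .$$
Let $P$ be a smooth $\mathcal E$-valued $(n,0)$-form with $D''P=\bar\nu\wedge Q+g$, where $Q$, $g$ and $\xi\wedge P$ have finite norm $\|\cdot\|_w$. Then there is an $(n,0)$-form $v$ with
\begin{gather*}
\|(\tau_1+\tau_2)^{-1/2}v\|_w\leq\|Q\|_w,\\
\|D''(P+v)\|_w\leq\|g\|_w+4Y\sqrt\eta\,\|Q\|_w+\eta^{-1/2}\|\xi\wedge P\|_w .
\end{gather*}
\end{lemma}

\begin{proof}
First assume that $w$ is smooth and $\omega$ is complete, and allow $2\eta$ in place of $\eta$ in the curvature hypothesis. Let $\mathsf S$ and $\mathsf T$ be the closed operators $D''$ on $(n,0)$-forms and on $(n,1)$-forms.

The K\"ahler commutation relations hold for every unitary connection. The proof of the twisted Bochner--Kodaira inequality \cite[\S12.A]{Dem12} uses only these relations, and only the $(1,1)$-part of the curvature appears in it. By completeness, every $(n,1)$-form $\alpha_1$ in the domains of $\mathsf S^*$ and $\mathsf T$ therefore satisfies
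\begin{equation}\label{BK}
\|(\bar\nu\wedge)^*\alpha_1\|\leq\|\sqrt{\tau_1+\tau_2}\,\mathsf S^*\alpha_1\|+Y\|\mathsf T\alpha_1\|+\sqrt{2\eta}\,Y\|\alpha_1\| .
\end{equation}

We replace the usual projection onto $\ker\mathsf T$ by a resolvent. Given a test form $\alpha$, put $\alpha_1=(1+\eta^{-1}\mathsf T^*\mathsf T)^{-1}\alpha$. Then
$$\|\alpha_1\|\leq\|\alpha\|,\qquad\|\mathsf T\alpha_1\|\leq\sqrt\eta\,\|\alpha\|,\qquad\alpha-\alpha_1=\eta^{-1}\mathsf T^*\mathsf T\alpha_1 .$$
In the sense of distributions, $\mathsf S^*(\alpha-\alpha_1)=\eta^{-1}(\xi\wedge)^*\mathsf T\alpha_1$, and this has norm at most $\sqrt\eta\,\|\alpha\|$. So $\alpha_1$ lies in the domain of $\mathsf S^*$. Since $\mathsf T(D''P)=\xi\wedge P$, we have
$$\langle D''P,\alpha\rangle=\langle Q,(\bar\nu\wedge)^*\alpha_1\rangle+\langle g,\alpha_1\rangle+\eta^{-1}\langle\xi\wedge P,\mathsf T\alpha_1\rangle .$$
Together with \eqref{BK}, this gives
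$$|\langle D''P,\alpha\rangle|\leq\|Q\|\,\|\sqrt{\tau_1+\tau_2}\,\mathsf S^*\alpha\|+\big(\|g\|+4Y\sqrt\eta\,\|Q\|+\eta^{-1/2}\|\xi\wedge P\|\big)\|\alpha\| .$$
The Hahn--Banach theorem now gives $v$.

In general, fix a sublevel set $\Omega''\Subset\Omega$. By \cite{Dem92}, near its closure $w$ is a decreasing limit of functions $w_j$ that are smooth outside proper analytic sets $\Sigma_j$, with a loss of at most $\eta\omega$ in the Hessian. The manifold $\Omega''\setminus\Sigma_j$ carries a complete K\"ahler metric $\widehat\omega$ \cite{Dem82}. Apply the first case to $w_j$ and $\omega+\epsilon\widehat\omega$. Increasing the metric preserves the hypotheses, leaves the norms of $(n,0)$-forms unchanged, and decreases the norms of $(n,q)$-forms. Let $\epsilon\to0$ and take weak limits. The equation for $v$ extends across $\Sigma_j$, because all its terms are locally $L^2$ \cite{Dem82}. Finally take weak limits as $j\to\infty$ and as $\Omega''$ increases to $\Omega$.
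\end{proof}

\end{document}
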